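\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers

\newtheorem{Prop}{Proposition}[subsection]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem*{Def*}{Definition}
\theoremstyle{remark}
\newtheorem{Question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
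\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\BSTop}{\mathrm{BSTop}}
\newcommand{\BTop}{\mathrm{B}\widetilde{\mathrm{Top}}{}^{+}}
\newcommand{\lra}{\longrightarrow}

\title{Tautological classes of odd-dimensional aspherical towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{aspherical closed manifolds, tautological classes, iterated bundles}
\subjclass[2020]{55R40, 57R20, 57S05, 20F67}

\begin{document}

\begin{abstract}
Hebestreit, Land, L\"uck and Randal-Williams asked whether the tautological classes of an odd-dimensional closed aspherical manifold vanish with no restriction on the fibre transport, and expected that they need not. We prove that they vanish rationally whenever the fundamental group is virtually that of an iterated bundle of tori and negatively curved manifolds. The bundles we consider are not required to respect the iterated structure. The question remains open for general aspherical manifolds.
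\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p\colon E\to B$ be a smooth oriented bundle whose fibre $M$ is a closed $d$-manifold, and let $\tau(p)$ be its vertical tangent bundle. A class $c\in H^k(\mathrm{BSO}(d);\Q)$ determines the \emph{tautological class}
\[\kappa_c(p)=p_!\,c(\tau(p))\in H^{k-d}(B;\Q).\]
When $d$ is odd, the classes coming from the Hirzebruch $L$-class are always zero \cite{Ebe13}. For $d=3$ there are no others. For $d\geq 5$ there are many, and Ebert showed that each of them is non-zero on some bundle \cite{Ebe11}.

Aspherical manifolds behave differently. Hebestreit, Land, L\"uck and Randal-Williams \cite{HLLRW} extended tautological classes to topological block bundles, obtaining
\[\kappa_c(M)\in H^{k-d}(\BTop(M);\Q)\qquad\text{for } c\in H^k(\BSTop\times K(\Z,d);\Q).\]
Assuming forms of the Borel and Burghelea conjectures for an aspherical $M$, they showed that the classes of positive degree vanish on bundles \emph{whose fibre transport is homotopic to the identity}. This generalised results of Bustamante, Farrell and Jiang \cite{BFJ}. The analogous statement modulo $2$ is false, by work of Bustamante \cite{Bus}.

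In even dimensions the condition on the transport cannot be dropped, as products of surfaces show. Question 5 of \cite{HLLRW} asks whether it can be dropped in odd dimensions, and the authors expected that it cannot. Rational vanishing is known for $d\leq 3$ in the smooth case \cite{Ebe13}, and for manifolds with hyperbolic fundamental group \cite{HLLRW}, where it comes down to the finiteness of $\Out(\pi_1M)$. The standard way to make aspherical manifolds with large outer automorphism groups is to form iterated bundles involving surfaces and tori, so these are the natural candidates for a counterexample. We show that there is no rational counterexample among them.

\begin{Def*}
A group $\Gamma$ is a \emph{tower group} if it has a series $\Gamma=\Gamma_0\geq\Gamma_1\geq\dots\geq\Gamma_n=1$ of normal subgroups in which every factor is either free abelian of finite rank, or is word hyperbolic and the fundamental group of a closed aspherical topological manifold of dimension at least $2$.
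\end{Def*}

\begin{maintheorem}
Let $M$ be a closed, connected, oriented, aspherical topological manifold of odd dimension $d$. If $\pi_1M$ has a tower group as a subgroup of finite index, then
\[0=\kappa_c(M)\in H^{*}(\BTop(M);\Q)\]
for all $c\in H^*(\BSTop\times K(\Z,d);\Q)$. In particular, if $M$ is smooth then all rational tautological classes vanish on $\B\Diff^+(M)$.
\end{maintheorem}

The theorem applies to the total space of any sequence of bundles $M=M_n\to\dots\to M_0=*$ whose fibres are circles, tori, surfaces of positive genus or closed negatively curved manifolds, provided $M$ is oriented and odd-dimensional. No conjecture is assumed. Expanding the Pontryagin classes of a total space into vertical and horizontal parts gives the following.

\begin{Cor*}
Let $M$ be as in the main theorem. The total space of every oriented $M$-block bundle over a closed oriented PL manifold has vanishing Pontryagin numbers.
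\end{Cor*}

By contrast, every smooth oriented bordism class of signature zero contains a manifold that fibres over the circle \cite{Neu}. We stress that our answer to the question of \cite{HLLRW} is a partial one: we have been able neither to treat all aspherical manifolds nor to find a counterexample.

\subsection{Signature classes}
The proof has a topological and a group-theoretic half. The topological half derives everything from the vanishing of $\kappa_L$, applied to auxiliary bundles of larger fibre dimension. On a space $X$ we consider the ring $\cH(X)$ spanned by the homogeneous linear combinations of classes $f_!L(\tau(f))$, as $f$ runs over all smooth bundles on $X$. This ring is zero in odd degrees. The branched covers of Kodaira, Atiyah and Morita \cite{Kod,Ati,Mor} show that the vertical Euler class of a bundle of aspherical surfaces lies in it. It follows that $\cH$ is stable under multiplying by vertical Pontryagin classes and integrating along such a bundle, and this property survives composition. A first consequence extends Ebert's theorem on $3$-manifolds.

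\begin{Thm*}
If a smooth oriented bundle of odd fibre dimension is a composite of smooth oriented bundles with closed connected fibres of dimension at most $3$, then all its rational tautological classes vanish.
\end{Thm*}

The closest earlier work is Ebert's theorem that $\kappa_L$ still vanishes in odd dimensions after twisting by a flat hermitian bundle \cite{Ebe24}. Our use of $\cH$ is a geometric version of that twisting.

\subsection{Invariant quotients}
The second half deals with the fact that an $M$-bundle need not respect a given tower, even after passing to finite covers. Johnson proved finiteness theorems for surface bundle structures when the Euler characteristic is non-zero \cite{Joh}, but in odd dimensions a single orbit of $\Out(\pi_1M)$ can contain infinitely many fibrations. We show that invariance is restored by merging a surface with the abelian factors which act on it. The merged factor is either hyperbolic or the group of a high-dimensional graph manifold. For hyperbolic factors we use Sela's work on limit groups, and for the others a deformation argument in a representation variety. We then have to treat bundles of graph manifolds, which we do by Chern--Weil theory and bounded cohomology.

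\subsection*{Organisation of the paper}
Section \ref{sec:sig} introduces signature classes and proves the theorem on fibres of dimension at most $3$. Section \ref{sec:groups} contains the group theory. In Section \ref{sec:van} we combine the two and prove the main theorem. Section \ref{sec:ex} gives examples and open questions.

\section{Signature classes}\label{sec:sig}

\subsection{Notation and conventions}
Cohomology has rational coefficients, which we extend to $\R$ when using forms or bounded cohomology. Spaces in this section have the homotopy type of finite complexes, and base spaces are connected. A \emph{smooth bundle} has a closed oriented smooth fibre, not necessarily connected, and structure group $\Diff^+$. Finite coverings are thus smooth bundles. Whenever convenient we replace the base by a homotopy equivalent compact smooth manifold. Smooth bundles are then proper submersions, and may be composed.

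We write $L$ for the total Hirzebruch class and $x/\tanh x=\sum_k\beta_kx^{2k}$. Every $\beta_k$ is non-zero, and an oriented vector bundle of rank $2$ or $3$ has $L=\sum_k\beta_kp_1^k$. For a smooth bundle $f\colon F\to X$ put
\[\sigma(f)=f_!L(\tau(f))\in H^*(X).\]
We need two known facts.

\begin{Thm}\label{known}
Let $f$ be a smooth bundle.
\begin{enumerate}[(i)]
\item If the fibre dimension is odd, then $\sigma(f)=0$.
\item Every homogeneous component of $\sigma(f)$ is the image of a bounded cohomology class.
\end{enumerate}
\end{Thm}

Part (i) is the main result of \cite{Ebe13}. For (ii) we may take the fibre dimension to be even. By the family signature theorem \cite{Ati}, the components of $\sigma(f)$ are then characteristic classes of the flat orthogonal or symplectic bundle formed by the middle cohomology of the fibres. Characteristic classes of flat bundles with real algebraic structure group are bounded \cite{Gro82,Buc}.

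\subsection{The ring of signature classes}

\begin{Def}
Let $\cS(X)\subseteq H^*(X)$ be the linear span of the classes $\sigma(f)$ for all smooth bundles $f$ over $X$. Let $\cH(X)$ be the span of the homogeneous elements of $\cS(X)$. We call its elements \emph{signature classes}.
\end{Def}

\begin{Prop}\label{ring}\mbox{}
\begin{enumerate}[(i)]
\item $\cS(X)$ and $\cH(X)$ are subrings, are preserved by pullback, and lie in even degrees.
\item If $p\colon E\to X$ is a smooth bundle, then $p_!\big(L(\tau(p))\cdot\cS(E)\big)\subseteq\cS(X)$.
\item If $\rho\colon X'\to X$ is a finite covering and $\rho^*z\in\cS(X')$, then $z\in\cS(X)$.
\item If $h\in\cH(X\times Y)$ and $y\in H_*(Y)$, then the slant product $h/y$ lies in $\cH(X)$.
\item If $q\colon E\to X$ is a bundle whose fibre is a torus or $S^2$, then $\cH(E)$ lies in the image of $q^*$.
\end{enumerate}
\end{Prop}

\begin{proof}
Up to sign, $\sigma$ takes fibre products to cup products, and it commutes with pullback. Together with Theorem \ref{known}(i) this gives (i). For a smooth bundle $f$ over $E$ we have $\tau(pf)\cong\tau(f)\oplus f^*\tau(p)$, so $p_!(L(\tau(p))\sigma(f))=\pm\sigma(pf)$. This proves (ii). Applying (ii) to $\rho$ gives (iii), since $\rho_!\rho^*$ is multiplication by the degree.

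In (iv) we may take $h$ and $y$ homogeneous. The stable Hurewicz map is a rational isomorphism, so a non-zero multiple of $y$ is represented by a map $Z\to Y$ from a stably framed closed manifold. As $L(TZ)=1$, the claim follows from (ii) for the projection $X\times Z\to X$.

In (v), the map $q$ induces a surjection with abelian kernel on fundamental groups, hence an isomorphism on bounded cohomology \cite{Gro82}. Now use Theorem \ref{known}(ii).
\end{proof}

\subsection{The Euler class of a surface bundle}
The branched covers and the Euler class formula in the next proof are those of \cite{Kod,Ati,Mor}. We use dihedral deck groups, for which the covers exist virtually over an arbitrary base.

\begin{Prop}\label{euler}
Let $p\colon E\to X$ be a smooth bundle whose fibre is a connected surface of genus $g\geq1$. Then the Euler class $e$ of $\tau(p)$ lies in $\cH(E)$.
\end{Prop}

\begin{proof}
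Let $U$ be the complement of the diagonal in $E\times_XE$. The first projection makes $U$ a bundle over $E$ with fibre a once-punctured surface. The fundamental group $\Phi$ of this fibre is free on $a_1,b_1,\dots,a_g,b_g$, with peripheral element $\gamma=\prod[a_i,b_i]$. Since $\Phi$ has trivial centre, it injects into $\pi_1U$.

Let $m\geq3$ be odd, and let $D$ be the dihedral group of order $2m$, which has trivial centre. Define a surjection $\psi\colon\Phi\to D$ by sending $a_1$ to a rotation of order $m$, $b_1$ to a reflection, and the other generators to $1$. Then $\psi(\gamma)$ has order $m$. The group $\pi_1U$ acts on the finite set of conjugacy classes of surjections $\Phi\to D$, and the stabiliser $\Pi$ of the class of $\psi$ contains $\Phi$. For $u\in\Pi$ there is a unique $\hat\psi(u)\in D$ with
\[\psi(uwu^{-1})=\hat\psi(u)\psi(w)\hat\psi(u)^{-1}\qquad\text{for all }w\in\Phi,\]
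and $\hat\psi\colon\Pi\to D$ is a homomorphism extending $\psi$.

Let $\rho\colon E'\to E$ be the finite covering with fundamental group $\Pi/\Phi$. Then $\hat\psi$ defines a covering of degree $2m$ of the complement of the diagonal section $\Delta$ of $E'\times_XE\to E'$. Over the boundary of a tubular neighbourhood of $\Delta$, it is a circle bundle whose fibres cover the meridians with degree $m$. Filling in the associated disc bundle gives a smooth surface bundle $f\colon F\to E'$ and a map $b\colon F\to E'\times_XE$ over $E'$. On fibres, $b$ has the form $z\mapsto z^m$ near $\widetilde\Delta=b^{-1}(\Delta)$ and is a covering elsewhere.

On $E'\times_XE$ let $x$ be the pullback of $e$ from the second factor, and let $\delta$ be the class dual to $\Delta$. Then $\delta^2=x\delta$ and $b^*\delta=m[\widetilde\Delta]$. The vertical derivative of $b$ vanishes to order $m-1$ along $\widetilde\Delta$, so the Euler class of $\tau(f)$ is $b^*\big(x-(1-\tfrac1m)\delta\big)$. For $j\geq1$ its $j$th power is therefore
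\[b^*\big(x^j+(m^{-j}-1)x^{j-1}\delta\big).\]
Integrating along the fibre gives
\[\sigma(f)=2m\,\rho^*\Big(p^*\sigma(p)+\sum_{k\geq1}\beta_k(m^{-2k}-1)e^{2k-1}\Big).\]
By Proposition \ref{ring}(iii), the expression in brackets lies in $\cS(E)$. It is a polynomial in $m^{-2}$ with coefficients in $H^*(E)$, and it takes values in the subspace $\cS(E)$ for infinitely many $m$. So all its coefficients lie in $\cS(E)$, and the linear coefficient is $\beta_1e$.
\end{proof}

\subsection{Tame maps}
For a map $p\colon E\to X$ of closed oriented topological manifolds, write $T_p$ for the stable topological bundle $TE-p^*TX$ and $p_!$ for the Umkehr map. If $p$ is a smooth bundle, these are the stabilisation of $\tau(p)$ and, up to sign, integration along the fibre.

\begin{Def}
The map $p$ is \emph{tame} if $p_!\big(c(T_p)\cdot\cH(E)\big)\subseteq\cH(X)$ for all $c\in H^*(\BSTop)=\Q[p_1,p_2,\dots]$.
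\end{Def}

If $p$ is tame and $\dim E-\dim X$ is odd, then $p_!\,c(T_p)=0$ for all $c$, because $\cH(X)$ lies in even degrees.

\begin{Lemma}\label{tame}
A composite of tame maps is tame. The following maps are tame:
\begin{enumerate}[(i)]
\item projections $X\times Y\to X$;
\item smooth bundles for which $\tau(p)$ has trivial rational Pontryagin classes, such as finite coverings;
\item smooth bundles with connected fibres of dimension at most $3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
It is enough to consider homogeneous $c$ and homogeneous signature classes $h$. For a composite $pq$, the Whitney formula gives $c(T_{pq})=\sum c'(T_q)\,q^*c''(T_p)$. Hence
\[(pq)_!\big(c(T_{pq})h\big)=\sum p_!\Big(c''(T_p)\,q_!\big(c'(T_q)h\big)\Big),\]
which proves the first claim.

In (i), the class $p_!(c(T_p)h)$ is, up to sign, the slant product of $h$ with $c(TY)\frown[Y]$, so Proposition \ref{ring}(iv) applies. Part (ii) follows from Proposition \ref{ring}(ii), and it covers circle bundles.

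Suppose the fibre is a surface of positive genus. Both $c(\tau(p))$ and $L(\tau(p))^{-1}$ are polynomials in $e$, so they lie in $\cS(E)$ by Proposition \ref{euler}. Thus $p_!(ch)=p_!(L\cdot L^{-1}ch)$ is a homogeneous element of $\cS(X)$. If the fibre is $S^2$, the structure group reduces to $\mathrm{SO}(3)$ by Smale's theorem, so $\tau(p)$ is stably pulled back from $X$. So is $h$, by Proposition \ref{ring}(v), and hence $p_!(ch)=0$.

If the fibre has dimension $3$, then $\sum_k\beta_kp_!(p_1^kh)$ lies in $\cS(X)$ and has only components of odd degree. The summands have distinct degrees, so each of them is zero. All Pontryagin classes of $\tau(p)$ other than $p_1$ vanish, and we are done.
\end{proof}

\begin{Cor}\label{three}
A composite of smooth bundles with connected fibres of dimension at most $3$ has vanishing rational tautological classes if its fibre dimension is odd.
\end{Cor}

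\begin{proof}
Rational cohomology classes are detected on closed oriented smooth manifolds, so we may take the base to be one. The composite is then tame, and its vertical Euler class is rationally zero.
\end{proof}

\section{Automorphisms of tower groups}\label{sec:groups}

The aim of this section is Proposition \ref{quotient}, which provides a quotient of a tower group that is virtually invariant under any ambient group. Tower groups are finitely generated and torsion-free, and their subgroups of finite index are again tower groups. We will use that a hyperbolic fundamental group of a closed aspherical manifold of dimension at least $3$ has finite outer automorphism group \cite[5.4.A]{Gro87}, \cite{BF}.

\subsection{Groups of graph type}\label{sec:graph}
Let $\Sigma$ be a closed oriented surface of genus at least $2$, and put $H=\pi_1\Sigma$. Let $A\leq\Out(H)$ be a virtually solvable subgroup acting trivially on $H_1(H;\Z/3)$. By \cite{BLM} and \cite[Chapters 1, 7 and 8]{Iva}, the group $A$ is free abelian of some finite rank $k$, and there is a possibly empty multicurve $\cC$ with the following properties. The group $A$ preserves each curve of $\cC$, each of its sides, and each component of $\Sigma\setminus\cC$. Its image in the mapping class group of each component is either trivial, or infinite cyclic and generated by a pseudo-Anosov class. We choose $\cC$ minimal with these properties.

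Let $R$ be the preimage of $A$ in $\Aut(H)$, so that we have an extension
\[1\lra H\lra R\lra A\lra1.\]
If $\cC$ is empty, then $R$ is either $H$ or, by Thurston's theorem \cite{Otal}, the fundamental group of a closed orientable hyperbolic $3$-manifold.

\begin{Def}
If $\cC$ is non-empty, we say that $R$ is of \emph{graph type}. A group is \emph{basic} if it is free abelian of finite positive rank, or is the hyperbolic fundamental group of a closed orientable aspherical manifold of dimension at least $2$, or is of graph type.
\end{Def}

For the rest of this subsection $R$ is of graph type, so $k\geq1$. It acts on the tree $\cT$ dual to the lifts of $\cC$, and $\cT/R=\cT/H$. For a vertex $v$, the stabiliser $R_v$ is an extension of $A$ by the non-abelian free group $H_v$. Let $Z_v$ be the centraliser of $H_v$ in $R_v$. It maps isomorphically to the kernel of $A\to\Out(H_v)$, and it is central because $[R_v,Z_v]\leq H_v\cap Z_v=1$. Choosing a complement to this kernel in $A$, we obtain
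\[R_v\cong\pi_1P_v\times Z_v.\]
There are two cases. At a \emph{surface vertex}, $P_v$ is a compact surface of negative Euler characteristic and $Z_v\cong\Z^k$. At a \emph{hyperbolic vertex}, $P_v$ is a pseudo-Anosov mapping torus, whose interior is hyperbolic of finite volume, and $Z_v\cong\Z^{k-1}$. In both cases $Z_v$ is the centre of $R_v$. The edges at $v$ correspond to the boundary components of the universal cover of $P_v$. Their stabilisers are the products of $Z_v$ with the peripheral subgroups of $\pi_1P_v$, and so are isomorphic to $\Z^{k+1}$.

The following is an instance of the uniqueness of decompositions of graph manifolds; compare \cite{FLS}.

\begin{Lemma}\label{canonical}
The action of $R$ on $\cT$ extends to an action of $\Aut(R)$.
\end{Lemma}

\begin{proof}
First we show that $Z_v\neq Z_w$ for adjacent surface vertices $v$ and $w$. Suppose they are equal. Then $Z_v$ centralises $H_v$ and $H_w$. If $w=tv$ with $t\in H$, it also centralises $t$, since $[t,Z_v]\leq H\cap Z_v=1$. As $Z_v$ surjects onto $A$, it follows that $A$ acts trivially on the component obtained by deleting the corresponding curve from $\cC$. This contradicts minimality.

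Distinct peripheral subgroups of $\pi_1P_v$ intersect trivially, so a path of length two with midpoint $v$ has pointwise stabiliser $Z_v$. A path of length three therefore has pointwise stabiliser $Z_v\cap Z_w$, with $v$ and $w$ adjacent. This has rank less than $k$. Indeed, either one of the two groups has rank $k-1$, or they are distinct direct summands of rank $k$ of an edge group. It follows that every subgroup of $R$ isomorphic to $\Z^{k+1}$ fixes a vertex, as otherwise it would translate a line with kernel of rank $k$.

Let $\alpha\in\Aut(R)$. If $v$ is a surface vertex, every element of $R_v$ lies in a copy of $\Z^{k+1}$. The finitely generated group $\alpha(R_v)$ thus consists of elliptic elements, and so fixes a vertex. If $v$ is a hyperbolic vertex, then $\pi_1P_v$ acts on $\cT$ through $\alpha$ with abelian edge stabilisers and elliptic peripheral subgroups. It has a fixed vertex, since otherwise $P_v$ would contain an essential closed surface with abelian fundamental group \cite[Proposition 2.3.1]{CS}. A non-abelian subgroup fixes at most one vertex, so this vertex is also fixed by $\alpha(Z_v)$.

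The same applies to $\alpha^{-1}$, so $\alpha$ permutes the vertex stabilisers and hence the vertices. It preserves adjacency, because two distinct vertices are adjacent exactly when their stabilisers meet in a group of rank $k+1$.
\end{proof}

\begin{Lemma}\label{large}
Some subgroup of finite index in $R$ surjects onto the free group $F_2$. No subgroup of finite index in $R$ has a non-trivial abelian normal subgroup.
\end{Lemma}

\begin{proof}
Choose a curve $\gamma$ in $\cC$. Each component of $\Sigma\setminus\gamma$ has positive genus, so there is a homomorphism $H\to\Z/3$ which kills $\gamma$ and is surjective on each component. In the resulting cover, the graph dual to the lifts of $\gamma$ has three edges and at most two vertices. Its first Betti number is thus at least $2$, and this persists on adding the other curves and passing to further covers. So there is a characteristic subgroup $H'\leq H$ of finite index with $b_1(\cT/H')\geq2$. The kernel $R'$ of the action of $R$ on the finite graph $\cT/H'$ has $\cT/R'=\cT/H'$, and therefore surjects onto $F_2$.

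Now let $R'$ be any subgroup of finite index. An abelian normal subgroup of $R'$ meets the surface group $H\cap R'$ trivially, and so centralises it. Roots in $H$ are unique, so an automorphism of $H$ fixing a subgroup of finite index pointwise is the identity.
\end{proof}

\subsection{Finitely generated kernels}
We begin with a standard observation.

\begin{Lemma}\label{tree}
Let a finitely generated group $\Lambda$ act on a tree with abelian edge stabilisers and no global fixed point. Suppose $\Lambda$ has no non-trivial abelian normal subgroup. If $K\neq1$ is a finitely generated normal subgroup, then $\Lambda/K$ is virtually abelian.
\end{Lemma}

\begin{proof}
We may assume the action is minimal. If $K$ fixed a point, its fixed subtree would be $\Lambda$-invariant. Then $K$ would fix an edge and be abelian, which is excluded. So $K$ has a unique minimal invariant subtree. This is $\Lambda$-invariant, hence is the whole tree. Being finitely generated, $K$ has finitely many orbits of edges. The image of an edge stabiliser therefore has finite index in $\Lambda/K$.
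\end{proof}

We use the following result of Sela. It combines the equational Noetherian property of hyperbolic groups with the Bestvina--Paulin construction and the Rips machine.

\begin{Thm}[{\cite[Section 1]{Sela}, see also \cite{RW}}]\label{sela}
Let $N$ be a finitely generated group and $R$ a torsion-free hyperbolic group. Let $\varphi_n\colon N\to R$ be an infinite sequence of pairwise non-conjugate homomorphisms with non-abelian images. After passing to a subsequence, the $\varphi_n$ factor through a quotient $\Lambda$ of $N$ with the following properties. Each non-trivial element of $\Lambda$ survives under all but finitely many $\varphi_n$, and $\Lambda$ acts on a simplicial tree with abelian edge stabilisers and no global fixed point.
\end{Thm}

\begin{Prop}\label{finite}
Let $N$ be a finitely generated group and $R$ a non-abelian basic group. Then $N$ has only finitely many finitely generated normal subgroups $K$ with $N/K\cong R$.
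\end{Prop}

\begin{proof}
Suppose first that $R$ is hyperbolic, and that $\varphi_n\colon N\to R$ are infinitely many surjections with distinct finitely generated kernels. Take $\Lambda$ as in Theorem \ref{sela}. An abelian normal subgroup of $\Lambda$ dies under every $\varphi_n$, so it is trivial. The kernels of the maps $\Lambda\to R$ are finitely generated and distinct, so one of them is non-trivial. By Lemma \ref{tree} the group $R$ is virtually abelian, a contradiction.

Now let $R$ be of graph type. We show that $K$ is determined by a component of a representation variety, an idea familiar from the study of fibrations of K\"ahler manifolds \cite{Ara}. Fix a subgroup $R'\leq R$ of finite index and a surjection $s\colon R'\to F_2$. As $N$ has only finitely many subgroups of index $[R:R']$, it suffices to prove the statement for $R'$ in place of $R$.

Let $\varphi\colon N\to R'$ be a surjection with finitely generated kernel $K$. Inside the affine variety $\Hom(N,\PGL(\C))$, the representations that factor through $s\varphi$ form an irreducible subset. Choose an irreducible component $V_\varphi$ containing it. We claim that every representation in $V_\varphi$ kills $K$.

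The adjoint representations of homomorphisms $F_2\to\PGL(\C)$ include infinitely many isomorphism classes of irreducible modules, while $H_1(K;\C)$ is finite-dimensional. So we may choose $\theta\colon N\to\PGL(\C)$ factoring through $s\varphi$ such that $\Ad\,\theta$ is irreducible and is not a quotient of $H_1(K;\C)$. Then every $N$-equivariant homomorphism $K\to\Ad\,\theta$ is zero. Let $(\mathcal O,\mathfrak m)$ be the local ring of the variety at $\theta$, and let $u\colon N\to\PGL(\mathcal O)$ be the universal representation. Its restriction to $K$ is trivial modulo $\mathfrak m$. If it is trivial modulo $\mathfrak m^i$, then its reduction modulo $\mathfrak m^{i+1}$ is an equivariant homomorphism
\[K\lra\Ad\,\theta\otimes\mathfrak m^i/\mathfrak m^{i+1},\]
which is zero. By Krull's intersection theorem $u(K)=1$. So $K$ is killed on every irreducible component through $\theta$, and the claim follows.

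Suppose that $\varphi'$ is another such surjection, with kernel $K'$, and that $V_{\varphi'}=V_\varphi$. This component contains the composite of $s\varphi$ with a faithful representation of $F_2$, so $s\varphi(K')=1$. Thus $\varphi(K')$ is a finitely generated normal subgroup of $R'$ whose quotient surjects onto $F_2$. By Lemmas \ref{large} and \ref{tree} it is trivial. Hence $K'\leq K$, and by symmetry $K'=K$. The variety has finitely many components, so there are finitely many $K$.
\end{proof}

\subsection{Invariant quotients}
The cohomological dimension of a tower group is the sum of the dimensions of its factors. We call it simply the dimension.

\begin{Prop}\label{quotient}
Let $N\neq1$ be a tower group which is normal in a group $G$. Then there are a subgroup $G'\leq G$ of finite index and a normal subgroup $K$ of $G'$, contained in $N$, such that $(G'\cap N)/K$ is basic and $K$ is a tower group of smaller dimension than $N$.
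\end{Prop}

\begin{proof}
Let $N=N_0\geq\dots\geq N_n=1$ be a series as in the definition. If all its factors are abelian, take $G'=G$ and let $K$ be the kernel of $N\to H_1(N;\Q)$. This is characteristic in $N$, and $N/K$ is free abelian of positive rank. The series $K\cap N_i$ shows that $K$ is a tower group, of smaller Hirsch length.

Otherwise let $j$ be least such that $N_j/N_{j+1}$ is non-abelian, and let $H$ be the orientation subgroup of this factor. It is characteristic of index at most $2$, and has trivial centraliser in the factor. Let $R^+$ be the image and $K$ the kernel of the conjugation action $N\to\Aut(H)$. Then $K\cap N_j=N_{j+1}$, so the series $K\cap N_i$ shows that $K$ is a tower group of smaller dimension. The group $R^+/H\leq\Out(H)$ is polycyclic.

If $H$ has dimension at least $3$, put $R=H$. If $H$ is a surface group, let $R$ be the subgroup of $R^+$ acting trivially on $H_1(H;\Z/3)$. In both cases $R$ is normal of finite index in $R^+$, and it is basic by Section \ref{sec:graph}. Let $N'\leq N$ be its preimage. Since $N$ is finitely generated, the normaliser of $N'$ has finite index in $G$. By Proposition \ref{finite}, applied to $N'$, the subgroup $K$ has finitely many conjugates under this normaliser. Replacing $G$ by a subgroup of finite index containing $N$, we may therefore assume that $N'$ and $K$ are normal in $G$.

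It remains to find a subgroup of finite index in $\overline G=G/K$ which meets $R^+$ in exactly $R$. If $H$ has dimension at least $3$, the kernel of $\overline G\to\Out(R)$ will do.

If $H$ is a surface group, let $H'$ be the kernel of $H\to H_1(H;\Z/3)$. The group $R^+/H'$ is polycyclic, hence residually finite. So there is a characteristic subgroup $R_1\leq R^+$ of finite index with $R_1\cap H\leq H'$. Let $C$ be the kernel of the action of $\overline G$ on the finite group $R^+/R_1$. If $r\in C\cap R^+$, then $[r,H]\leq R_1\cap H\leq H'$, and so $r\in R$. Thus $CR$ has finite index in $\overline G$ and meets $R^+$ in $R$.
\end{proof}

\section{Vanishing of tautological classes}\label{sec:van}

\subsection{Tame models for extensions}
An \emph{affine torus bundle} is a bundle with structure group $T^r\rtimes\mathrm{GL}_r(\Z)$. Its vertical tangent bundle has a canonical flat connection. This structure group is homotopy equivalent to the monoid of self-equivalences of $T^r$. Hence every fibration with fibre $T^r$ is equivalent to an affine torus bundle, and every fibre homotopy equivalence between two such bundles is homotopic to an affine isomorphism.

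\begin{Prop}\label{model}
Let $X$ be a closed oriented aspherical topological manifold, and let
\[1\lra R\lra G\lra\pi_1X\lra1\]
be an extension with $R$ basic. After pulling back to a finite cover of $X$, the homomorphism $G\to\pi_1X$ is induced by a tame map $p\colon E\to X$ from a closed oriented aspherical manifold.
\end{Prop}

\begin{proof}
By passing to a finite cover we may assume that all bundles below are oriented. If $R$ is free abelian, take an affine torus bundle. If $R$ is a surface group, the extension is realised by a smooth surface bundle \cite{EE}. If $R=\pi_1Y$ is hyperbolic with $\dim Y\geq3$, then $R$ has trivial centre and finite outer automorphism group. The extension is then virtually a product, and we take $X\times Y\to X$. All these maps are tame by Lemma \ref{tame}.

Suppose that $R$ is of graph type. We will construct a smooth bundle, and both the construction and the conclusion depend only on the homotopy type of $X$. So we may work over a compact smooth manifold homotopy equivalent to $X$.

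\smallskip\noindent\emph{Construction of the bundle.}
By Lemma \ref{canonical}, $G$ acts on $\cT$. After passing to a finite cover of $X$, it acts trivially on the finite graph $\cT/R$. The stabilisers $G_v$ and $G_\varepsilon$ of vertices and edges are then extensions of $\pi_1X$ by $R_v$ and $R_\varepsilon$. By Mostow--Prasad rigidity we may also assume that, at each hyperbolic vertex, $G_v$ acts on $R_v/Z_v=\pi_1P_v$ by inner automorphisms. The fibration $\B G\to X$ is a fibrewise graph of spaces over $\cT/R$, built from the fibrations $\B G_v\to X$ and $\B G_\varepsilon\to X$. We choose a model for each of these.

For an edge $\varepsilon$, take an affine torus bundle $E_\varepsilon\to X$. For a vertex $v$, first realise $G_v/Z_v$ by a smooth $P_v$-bundle $\bar p_v\colon\bar E_v\to X$ whose vertical boundary components are affine torus bundles. At a hyperbolic vertex we take the product $X\times P_v$. At a surface vertex such a bundle exists because the outer action preserves the peripheral classes, the components of $\Diff(P_v)$ are contractible \cite{ES}, and $\Diff^+(S^1)\simeq\mathrm{SO}(2)$. Next realise the extension $Z_v\to G_v\to G_v/Z_v$ by an affine torus bundle $q_v\colon E_v\to\bar E_v$, which we take to be a product in the collar direction.

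Let $\varepsilon$ be an edge at $v$. The corresponding boundary component of $\bar E_v$ realises the extension $G_\varepsilon/Z_v$ of $\pi_1X$. So does the quotient of $E_\varepsilon$ by the subtori determined by $Z_v\leq R_\varepsilon$, and we identify the two by an affine isomorphism. Over this space, both $E_\varepsilon$ and the restriction of $E_v$ are affine torus bundles realising $G_\varepsilon$, and we identify these too. We choose both isomorphisms in the homotopy classes prescribed by the inclusion $G_\varepsilon\leq G_v$. Gluing the $E_v$ along the $E_\varepsilon$ produces a smooth bundle $p\colon E\to X$ with closed fibres, equivalent to $\B G\to X$.

\smallskip\noindent\emph{Its Pontryagin forms.}
We argue as for polarised F-structures \cite{CG}. On a collar of $E_\varepsilon$, the bundle $\tau(p)$ is the sum of a trivial line and the vertical tangent bundle of $E_\varepsilon$, so it has a canonical flat connection. Likewise $\tau(\bar p_v)$ has a canonical flat connection near the vertical boundary. Extend the latter to a connection $\bar\nabla_v$ on all of $\bar E_v$. At a hyperbolic vertex, choose $\bar\nabla_v$ to be pulled back from $P_v$. On $E_v$ there is an exact sequence
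\[0\lra\tau(q_v)\lra\tau(p)\lra q_v^*\tau(\bar p_v)\lra0.\]
Consider the connections on the middle term which preserve $\tau(q_v)$, restrict to its flat connection, and induce $q_v^*\bar\nabla_v$ on the quotient. Such connections exist and can be patched by partitions of unity, and the flat connections on the collars are of this kind. We obtain a connection on $\tau(p)$ over all of $E$ which is flat near each $E_\varepsilon$ and has block triangular curvature on each $E_v$.

Let $c$ be a homogeneous polynomial of positive degree in the Pontryagin classes. On $E_v$ its Chern--Weil form is $q_v^*\omega_v$, where $\omega_v=c(\bar\nabla_v)$ is a closed form vanishing near the vertical boundary. For $h\in\cH(E)$ we therefore have
\[p_!\big(c(\tau(p))\,h\big)=\sum_v(\bar p_v)_!\Big([\omega_v]\cdot(q_v)_!(h|_{E_v})\Big),\]
where $[\omega_v]$ is a class relative to the vertical boundary. At a hyperbolic vertex $\omega_v=0$, because it has degree at least $4$ and is pulled back from a $3$-manifold. At a surface vertex the fibre of $q_v$ is a torus of dimension $k\geq1$, so $(q_v)_!(h|_{E_v})=0$ by Proposition \ref{ring}(v). Thus the sum is zero.

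In particular $p_!(h)=p_!(L(\tau(p))h)$, and for homogeneous $h$ this lies in $\cH(X)$ by Proposition \ref{ring}(ii). This deals with the remaining case $c=1$, so $p$ is tame.
\end{proof}

\begin{Thm}\label{towers}
Let $X$ be a closed oriented aspherical topological manifold, and let $1\to N\to G\to\pi_1X\to1$ be an extension with $N$ a tower group. Then $G$ has a subgroup $G'$ of finite index such that $G'\to\pi_1X$ is induced by a tame map $E\to X$ from a closed oriented aspherical manifold.
\end{Thm}

\begin{proof}
We use induction on the dimension of $N$, the case $N=1$ being trivial. By Proposition \ref{quotient} there are a subgroup $G_1\leq G$ of finite index and a tower group $K$, normal in $G_1$ and of smaller dimension than $N$, such that $G_1/K$ is an extension of a subgroup of finite index in $\pi_1X$ by a basic group. By Proposition \ref{model} there is a subgroup $G_2\leq G_1$ of finite index, containing $K$, such that $G_2/K$ is the fundamental group of a closed oriented aspherical manifold $E_1$ with a tame map to a finite cover $X_1$ of $X$.

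Apply the induction hypothesis to $1\to K\to G_2\to\pi_1E_1\to1$ to get a tame map $E\to E_1$. The composite $E\to E_1\to X_1\to X$ is tame by Lemma \ref{tame}.
\end{proof}

\subsection{Proof of the main theorem}
We recall what we need from \cite[Sections 2--4]{HLLRW}. The class $\kappa_c(M)$ is the fibre integral of $c$, evaluated on the stable vertical tangent bundle and the fibrewise Euler class of the universal block bundle. If $\pi\colon W\to B$ is an oriented $M$-block bundle over a closed oriented PL manifold, then $W$ is a closed oriented topological manifold and the stable vertical tangent bundle is $T_\pi=TW-\pi^*TB$. The fibrewise Euler class is $\Delta^*\Delta_!(1)$, where $\Delta$ is the fibrewise diagonal of the underlying fibration. Finally, every rational tautological class on $\B\Diff^+(M)$ is pulled back from one on $\BTop(M)$.

\begin{proof}[Proof of the main theorem]
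Interchanging the factors of the fibre square fixes $\Delta$ and has degree $(-1)^d=-1$ on the fibres. So the fibrewise Euler class is rationally zero, and it is enough to treat a homogeneous class $c\in H^*(\BSTop)$.

Suppose that $\kappa_c(M)\neq0$. Then there is a closed connected oriented smooth manifold $B$ and an oriented $M$-block bundle $\pi\colon W\to B$ with $\langle\kappa_c(\pi),[B]\rangle\neq0$. This persists if we pull back along a map of non-zero degree. By strict hyperbolisation \cite{CD} we may thus assume that $B$ is aspherical with hyperbolic fundamental group. Then $W$ is aspherical, and $G=\pi_1W$ is an extension of $\pi_1B$ by $\Gamma=\pi_1M$.

Choose a characteristic subgroup $N\leq\Gamma$ of finite index which is a tower group. The map $\B(G/N)\to B$ is a rational homology equivalence, as $\Gamma/N$ is finite. So some map of non-zero degree from a closed smooth manifold to $B$ lifts to $\B(G/N)$. Hyperbolising its source and pulling back once more, we may assume that $G/N\to\pi_1B$ splits. Then $G$ has a subgroup of finite index which is an extension of $\pi_1B$ by $N$.

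Theorem \ref{towers} now provides a finite covering $\rho\colon W'\to W$, a tame map $p\colon E\to B$, and a homotopy equivalence $\phi\colon E\to W'$ with $\pi\rho\phi\simeq p$. The group $\pi_1W'$ is an iterated extension of hyperbolic and finitely generated abelian groups, so it has finite asymptotic dimension \cite{Roe,BD}. It also has a finite classifying space, and hence satisfies the Novikov conjecture \cite{Yu}. As $W'$ is aspherical, this means that $\phi$ preserves the rational Pontryagin classes. Therefore
\[\deg(\rho)\cdot\kappa_c(\pi)=\pm(\pi\rho)_!\,c(T_{\pi\rho})=\pm p_!\,c(T_p)\in\cH(B).\]
This class has odd degree $\deg c-d$, so it is zero by Proposition \ref{ring}(i). This is a contradiction.
\end{proof}

\section{Examples and questions}\label{sec:ex}

\subsection{Examples}
The first example shows that the vanishing is not caused by a lack of vertical Pontryagin classes. Let $Y$ be a closed oriented negatively curved manifold of odd dimension at least $3$. Cut a surface along a separating curve as $\Sigma=\Sigma'\cup\Sigma''$, and let $M\to Y$ be a $\Sigma$-bundle with structure group $\Diff_\partial(\Sigma')$. Then $\Diff_\partial(\Sigma'')$ acts on $M$. Over a point of $Y$, the resulting $M$-bundle restricts to the $\Sigma$-bundle on $\B\Diff_\partial(\Sigma'')$, and $p_1^k$ restricts to $e^{2k}$. For any given $k$ this is non-zero once $\Sigma''$ has large genus \cite{Mor}.

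The second shows why Section \ref{sec:groups} is needed. Let $M$ be the mapping torus of the cube of a Dehn twist about a non-separating curve $\gamma$ in a surface of genus at least $2$. Its fundamental group is of graph type with $k=1$. Twisting $M$ along the torus $\gamma\times S^1$, in the direction of $S^1$, changes the class of the fibration in $H^1(M)$ by the Poincar\'e dual of that torus, which is non-zero. So the fibre subgroup has an infinite orbit under $\Aut(\pi_1M)$.

The third shows that the dimension bound in Corollary \ref{three} is sharp; it is a case of the loop space construction of \cite{Ebe11}. Let $V$ be a complex vector bundle of rank $3$ over $S^3\times S^1$ with $c_2(V)\neq0$, and let $z$ be the hyperplane class of $\mathbb P(V)$. Then $z^3=-c_2z$ and the vertical Pontryagin class is $p_1=3z^2-2c_2$, so $p_1^2$ integrates along $\C\mathrm P^2$ to $-21c_2$. Hence $\mathbb P(V)\to S^3$ is a bundle with fibre $S^1\times\C\mathrm P^2$ and $\kappa_{p_1^2}\neq0$.

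\subsection{Open questions}
In the light of the main theorem, it seems possible to us that the question of \cite{HLLRW} has a positive answer rationally. In cohomological degree one it reads as follows.

\begin{Question}
Can the mapping torus of an orientation-preserving homeomorphism of a closed aspherical manifold have a non-zero Pontryagin number?
\end{Question}

Our argument uses the tower structure only to prove tameness, which suggests a question in all dimensions.

\begin{Question}
Is every oriented block bundle with closed aspherical fibre over a closed oriented manifold tame?
\end{Question}

A positive answer would give rational vanishing for all odd-dimensional aspherical manifolds. In even dimensions it would show that the tautological classes built from Pontryagin classes are bounded on every such base.

\begin{thebibliography}{HLLRW}

\bibitem[Ara]{Ara} D.~Arapura, \emph{Geometry of cohomology support loci for local systems I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

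\bibitem[Ati]{Ati} M.~F.~Atiyah, \emph{The signature of fibre-bundles}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem[BD]{BD} G.~Bell and A.~Dranishnikov, \emph{A Hurewicz-type theorem for asymptotic dimension and applications to geometric group theory}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4749--4764.

\bibitem[BF]{BF} M.~Bestvina and M.~Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. \textbf{121} (1995), 287--321.

\bibitem[BFJ]{BFJ} M.~Bustamante, F.~T.~Farrell and Y.~Jiang, \emph{Rigidity and characteristic classes of smooth bundles with nonpositively curved fibers}, J. Topol. \textbf{9} (2016), 934--956.

\bibitem[BLM]{BLM} J.~Birman, A.~Lubotzky and J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem[Buc]{Buc} M.~Bucher-Karlsson, \emph{Finiteness properties of characteristic classes of flat bundles}, Enseign. Math. \textbf{53} (2007), 33--66.

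\bibitem[Bus]{Bus} M.~Bustamante, \emph{Aspherical manifolds with nonvanishing tautological classes}, arXiv:2609.06345.

\bibitem[CD]{CD} R.~Charney and M.~Davis, \emph{Strict hyperbolization}, Topology \textbf{34} (1995), 329--350.

\bibitem[CG]{CG} J.~Cheeger and M.~Gromov, \emph{Collapsing Riemannian manifolds while keeping their curvature bounded I}, J. Differential Geom. \textbf{23} (1986), 309--346.

\bibitem[CS]{CS} M.~Culler and P.~Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

\bibitem[Ebe11]{Ebe11} J.~Ebert, \emph{Algebraic independence of generalized MMM-classes}, Algebr. Geom. Topol. \textbf{11} (2011), 69--105.

\bibitem[Ebe13]{Ebe13} J.~Ebert, \emph{A vanishing theorem for characteristic classes of odd-dimensional manifold bundles}, J. Reine Angew. Math. \textbf{684} (2013), 1--29.

\bibitem[Ebe24]{Ebe24} J.~Ebert, \emph{Tautological classes and higher signatures}, arXiv:2403.02755.

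\bibitem[EE]{EE} C.~J.~Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969), 19--43.

\bibitem[ES]{ES} C.~J.~Earle and A.~Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. \textbf{4} (1970), 169--185.

\bibitem[FLS]{FLS} R.~Frigerio, J.-F.~Lafont and A.~Sisto, \emph{Rigidity of high dimensional graph manifolds}, Ast\'erisque \textbf{372} (2015).

\bibitem[Gro82]{Gro82} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

\bibitem[Gro87]{Gro87} M.~Gromov, \emph{Hyperbolic groups}, Essays in group theory, Math. Sci. Res. Inst. Publ. \textbf{8}, Springer, 1987, 75--263.

\bibitem[HLLRW]{HLLRW} F.~Hebestreit, M.~Land, W.~L\"uck and O.~Randal-Williams, \emph{A vanishing theorem for tautological classes of aspherical manifolds}, Geom. Topol. \textbf{25} (2021), 47--110.

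\bibitem[Iva]{Iva} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

\bibitem[Joh]{Joh} F.~E.~A.~Johnson, \emph{A rigidity theorem for group extensions}, Arch. Math. \textbf{73} (1999), 81--89.

\bibitem[Kod]{Kod} K.~Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. \textbf{19} (1967), 207--215.

\bibitem[Mor]{Mor} S.~Morita, \emph{Characteristic classes of surface bundles}, Invent. Math. \textbf{90} (1987), 551--577.

\bibitem[Neu]{Neu} W.~D.~Neumann, \emph{Fibering over the circle within a bordism class}, Math. Ann. \textbf{192} (1971), 191--192.

\bibitem[Ota]{Otal} J.-P.~Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension $3$}, Ast\'erisque \textbf{235} (1996).

\bibitem[Roe]{Roe} J.~Roe, \emph{Hyperbolic groups have finite asymptotic dimension}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2489--2490.

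\bibitem[RW]{RW} C.~Reinfeldt and R.~Weidmann, \emph{Makanin--Razborov diagrams for hyperbolic groups}, Ann. Math. Blaise Pascal \textbf{26} (2019), 119--208.

\bibitem[Sel]{Sela} Z.~Sela, \emph{Diophantine geometry over groups VII: the elementary theory of a hyperbolic group}, Proc. Lond. Math. Soc. \textbf{99} (2009), 217--273.

\bibitem[Yu]{Yu} G.~Yu, \emph{The Novikov conjecture for groups with finite asymptotic dimension}, Ann. of Math. \textbf{147} (1998), 325--355.

\end{thebibliography}

\end{document}
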